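\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\blacksquare$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Primariness of spaces of\\ vector-valued continuous functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Banach space is primary if, in each of its decompositions into two
summands, one summand is isomorphic to the whole space. We answer two
questions of Lechner, Motakis, M\"uller and Schlumprecht by showing that
$C(K,\ell^p)$ and $C(K,L^p)$ are primary for every compact metric space
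$K$ and every $1\le p\le\infty$. We also show that the uniform primary
factorization property passes from a separable space $E$ to
(1) $C([0,1],E)$, provided $E$ does not contain $c_0$;
(2) $C(\beta\N,E)$.
\end{abstract}

A Banach space $X$ is called {\em primary}\/ if, for every projection $P$
on $X$, one of $PX$ and $(I-P)X$ is isomorphic to $X$. The space $C(K)$
is primary for every infinite compact metric space $K$. This is due to
Lindenstrauss and Pe{\l}czy\'nski \cite{LP} when $K$ is uncountable, and
to Alspach and Benyamini \cite{AB} and Billard \cite{B} when $K$ is
countable. The corresponding result for $L^p$ is Enflo's (see
\cite{M,AEO}). Spaces built from two classical spaces have been treated
one family at a time, for instance in \cite{C,CKL,LMMS}. The last of
these papers closes with a list of six families for which primariness
was unresolved. Items (e) and (f) of the list ask the following.

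\medskip
\noindent{\em Problem}: Let $K$ be a compact metric space. Are
$C(K,\ell^p)$, $1\le p\le\infty$, and $C(K,L^p)$, $1\le p<\infty$,
primary?
\medskip

We show that the answer is yes in all cases. The closest earlier results
known to us concern $c_0$-sums \cite{CKL,A2}, which correspond to
$K=[0,\omega]$; the spaces $\ell^p(C(K))$, item (c) of the list, which
were settled by Acuaviva \cite{A1}; and the spaces
$C(K,\ell^\infty/c_0)$, $K$ infinite, which were shown to be primary by
Drewnowski \cite{D}.

Say that $X$ {\em $C$-factors through}\/ an operator $T$ if $I_X=BTA$ for
some operators with $\|A\|\|B\|\le C$. The space $X$ has the {\em uniform
primary factorization property}\/ (UPFP, see \cite{AK}) if there is a $C$
such that, for every operator $T$ on $X$, the space $X$ $C$-factors
through $T$ or through $I-T$. In \S1, we show that for uncountable $K$
the UPFP passes from $E$ to $C(K,E)$ whenever $E$ is separable and does
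not contain $c_0$. In \S2, we give a criterion for countable $K$. It is
verified for $\ell^p$ and $L^p$, $p<\infty$, in \S3. The case $p=\infty$
needs a different argument, which is given in \S4.

We refer to \cite{LT} for unexplained notions. Scalars may be real or
complex. The Cantor set $\{-1,1\}^\N$ is denoted by $\Delta$, and
$g\otimes x$ is the function $t\mapsto g(t)x$. We use the following
theorems of Milutin and of Bessaga and Pe{\l}czy\'nski (see \cite{R2}).
If $K$ is an uncountable compact metric space, then $C(K)$ is isomorphic
to $C(\Delta)$. If $K$ is countably infinite, then $C(K)$ is isomorphic
to $C_0([0,\omega^{\omega^\alpha}))$ for some countable ordinal $\alpha$.
In both cases, $C(K)$ is isomorphic to $c_0(C(K))$. On taking injective
tensor products with $E$, these isomorphisms carry over to $E$-valued
functions. Now if $X$ factors through a projection $P$, then $PX$
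contains a complemented copy of $X$. Hence, by Pe{\l}czy\'nski's
decomposition method, {\em for infinite $K$ the space $C(K,E)$ is primary
as soon as it has the UPFP}.

\section{Uncountable compact spaces}

Fix a Banach space $E$. A {\em field}\/ on a metric space $Y$ is a
bounded map $a$ from $Y$ into the operators on $E$ which is continuous
for the strong operator topology. With pointwise operations and the norm
$\|a\|=\sup_t\|a(t)\|$, the fields form a Banach algebra. If $Y$ is
locally compact, $a$ defines an operator $M_a$ on $C_0(Y,E)$ by
$(M_af)(t)=a(t)f(t)$. We say that $a$ is {\em $C$-split}\/ on
$L\subseteq Y$ if there are fields $A,B$ on $L$ with $\|A\|\le1$,
$\|B\|\le C$ and $BaA=I$ on $L$. By the Neumann series, any inequality
$\|BaA-I\|\le1/2$ on $L$ implies that $a$ is $2\|A\|\|B\|$-split on $L$.

As in the scalar case \cite{AB,W}, we study an operator $T$ on
$C_0(K,E)$ through the maps $f\mapsto(Tf)(t)$. We look for a clopen set
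$V$, a big set $Y\subseteq V$ and a field $a$ on $Y$ such that
\begin{equation}\label{loc}
\|(Tf)(t)-a(t)f(t)\|\le\ep\|f\|\quad
\mbox{whenever $t\in Y$ and $f$ vanishes off $V$.}
\end{equation}
This condition is unchanged if $(T,a)$ is replaced by $(I-T,I-a)$.

\begin{lem}\label{transfer}
Let $K$ be a zero-dimensional, locally compact, separable metric space.
Suppose that (\ref{loc}) holds with $\ep=1/(2C)$, and that $a$ is
$C$-split on a set $L\subseteq Y$ which is closed in $K$. Then $C_0(L,E)$
$2C$-factors through $T$.
\end{lem}

\begin{pf}
Partition $V$ into compact open sets $V_j$. Whenever $V_j$ meets $L$,
choose a retraction $\phi_j$ of $V_j$ onto $V_j\cap L$. For
$f\in C_0(L,E)$, let $Uf$ be $f\circ\phi_j$ on each such $V_j$, and $0$
elsewhere. Then $U$ is a norm one extension operator into $C_0(K,E)$. If
$R$ is the restriction to $L$, (\ref{loc}) gives $\|RTU-M_a\|\le1/(2C)$.
Hence, if $A,B$ split $a$, the operator $M_BRTUM_A$ is within $1/2$ of
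the identity. Its inverse has norm at most $2$.
\end{pf}

\begin{thm}\label{unc}
Let $E$ be a separable Banach space which has the UPFP and does not
contain $c_0$. Then $C(K,E)$ has the UPFP, and is primary, for every
uncountable compact metric space $K$.
\end{thm}

\begin{pf}
We may take $K=\Delta$. Let $C$ be a UPFP constant for $E$, let
$\ep=1/(2C)$, and let $T$ be an operator on $C(\Delta,E)$. For a clopen
set $V$, define a field on $V$ by $a_V(t)x=T(1_V\otimes x)(t)$. Let $Y_V$
be the set of all $t\in V$ at which the inequality in (\ref{loc}), with
$a=a_V$, holds for every $f$ vanishing off $V$. This set is closed.

We claim that the sets $Y_V$ cover $\Delta$. Suppose that $t$ lies in
none of them, and let $V$ be a clopen neighborhood of $t$. Considering
functions of the form $f-1_V\otimes f(t)$, we find $g$ which vanishes at
$t$ and off $V$, with $\|g\|\le2$ and $\|(Tg)(t)\|>\ep$. By
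approximation, we may assume that $g$ vanishes near $t$. Repeating this
in smaller and smaller neighborhoods gives a disjointly supported
sequence $(g_n)$ of such functions. Then $\sum(Tg_n)(t)$ is weakly
unconditionally Cauchy but does not converge. This is impossible in a
space which does not contain $c_0$.

There are only countably many clopen sets, so some $Y=Y_V$ is
uncountable. Put $a=a_V$. Replacing $T$ by $I-T$ if necessary, we may
assume that $E$ $C$-factors through $a(t)$ for uncountably many $t\in Y$.
Let
\[ H=\{(t,A,B): t\in Y,\ \|A\|\le1,\ \|B\|\le C,\ Ba(t)A=I\}. \]
Since $E$ is separable, closed balls of operators on $E$ are Polish in
the strong operator topology. Multiplication is jointly continuous on
them. Hence $H$ is Polish.

Choose an uncountable set $H_0\subseteq H$ on which the first coordinate
is one-to-one. After discarding countably many points, $H_0$ has no
isolated points. Fix a complete metric on $H$. Every open ball centered
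in $H_0$ contains two arbitrarily small closed balls, centered in $H_0$,
whose projections to $Y$ are disjoint. Iterating this, we obtain a Cantor
set in $H$ on which the first coordinate is one-to-one. It is the graph
of a continuous map $t\mapsto(A(t),B(t))$ on a Cantor set $L\subseteq Y$.
Thus $a$ is $C$-split on $L$. By Lemma \ref{transfer}, $C(\Delta,E)$
$2C$-factors through $T$.
\end{pf}

\section{Countable compact spaces}

Both steps of the last proof used uncountability. In this section, we
obtain (\ref{loc}) for countable $K$ when $E$ has finite cotype. The idea
is that the size of $T$ off the diagonal is a lower semicontinuous
function of $t$. On a set where this function is almost constant, there
is no room for a new off-diagonal part to appear near a given point.

Fix a countable ordinal $\alpha$, let
$\Omega=[0,\omega^{\omega^\alpha})$, and give $\Omega$ a compatible
metric. For $Y\subseteq\Omega$, we write $Y^{(\beta)}$ for the $\beta$-th
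derived set of the topological space $Y$; thus $Y^{(\beta)}$ is a
relatively closed subset of $Y$. The {\em rank}\/ of $t$ in $Y$ is the
largest $\beta$ with $t\in Y^{(\beta)}$. If $O$ is open, then
$(Y\cap O)^{(\beta)}=Y^{(\beta)}\cap O$. For each countable ordinal
$\rho>0$, fix a non-decreasing sequence of ordinals $\rho[j]<\rho$ such
that every $\beta<\rho$ satisfies $\beta\le\rho[j]$ for large $j$. The
natural sum of ordinals is denoted by $\oplus$. It is strictly increasing
in each variable, and the ordinals below $\omega^\gamma$ are closed under
it. The first two lemmas are known (for the first, see \cite{T}); we
include the short proofs.

\begin{lem}\label{union}
If $Y^{(\beta)}=Z^{(\gamma)}=\emptyset$, then
$(Y\cup Z)^{(\beta\oplus\gamma)}=\emptyset$.
\end{lem}

\begin{pf}
Let $h_Y(t)$ be the least $\xi$ such that $t$ is not in the closure of
$Y^{(\xi)}$. Then $h_Y\le\beta$, and $h_Y(s)\le h_Y(t)$ for $s$ near $t$.
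If $t\in Y$, then $h_Y(t)$ is the successor of the rank of $t$, and the
last inequality is strict for $s\ne t$ near $t$. So at each point of
$Y\cup Z$, the function $h=h_Y\oplus h_Z$ has a strict local maximum, and
its value is a successor. By induction, $h>\xi$ on $(Y\cup Z)^{(\xi)}$
for all $\xi$. But $h\le\beta\oplus\gamma$.
\end{pf}

\begin{lem}\label{compact}
If $t\in Y^{(\beta)}$, there is a compact set $L\subseteq Y$ with
$t\in L^{(\beta)}$.
\end{lem}

\begin{pf}
For $\beta=0$, take $L=\{t\}$. For $\beta>0$, choose
$t_j\in Y^{(\beta[j])}\setminus\{t\}$ converging to $t$. By induction,
there are compact sets $L_j\subseteq Y$, within distance $1/j$ of $t_j$,
such that $t_j\in L_j^{(\beta[j])}$. Take $L=\{t\}\cup\bigcup_jL_j$.
\end{pf}

Call $Y\subseteq\Omega$ {\em large}\/ if $Y^{(\beta)}$ is unbounded in
$\Omega$ for every $\beta<\omega^\alpha$. The set $\Omega$ is large, and
so is every tail of a large set. Lemma \ref{union}, applied to tails,
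shows that {\em if a large set is divided into finitely many pieces, one
of them is large}. Fix an increasing unbounded sequence $(\xi_j)$ in
$\Omega$, and put $\beta_j=\omega^\alpha[j]$.

\begin{lem}\label{reduce}
Let $E$ have finite cotype, let $T$ be an operator on $C_0(\Omega,E)$,
and let $\ep>0$. Then (\ref{loc}) holds for some clopen set $V$, some
large set $Y\subseteq V$ and some field $a$.
\end{lem}

\begin{pf}
Let $E$ have cotype $q<\infty$. A finite family $(f_l)$ in the unit ball
of $C_0(\Omega,E)$ will be called {\em admissible at $t$}\/ if the
supports of its members are compact, are pairwise disjoint, and do not
contain $t$. Let
\[ v(t)=\sup\Big\{\sum_l\|(Tf_l)(t)\|^q:
   (f_l)\mbox{ is admissible at }t\Big\}. \]
Since $\|\sum\pm f_l\|\le1$ for all signs, the cotype inequality shows
that $v$ is bounded. Choose $\eta>0$ with $2(2\eta)^{1/q}\le\ep$. There
are a large set $Z$ and a number $\theta\ge0$ such that
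$\theta-\eta<v\le\theta$ on $Z$.

Inductively, choose a point $t_j\in Z^{(\beta_j)}$, then a family
$(f_{j,l})_l$ admissible at $t_j$, and then a compact open neighborhood
$V_j$ of $t_j$, so that
\begin{enumerate}
\item $\sum_l\|(Tf_{j,l})(t_j)\|^q>\theta-\eta$,
\item $V_j$ lies beyond $\xi_j$ and beyond $V_1,\ldots,V_{j-1}$,
\item $V_j$ misses the support of $f_{i,l}$ for all $i\le j$ and all $l$.
\end{enumerate}
For $i<j$, let
\[ c_{j,i}=\Big(\sum_l\|T(1_{V_i}f_{j,l})(t_j)\|^q\Big)^{1/q}. \]
The family $(1_{V_i}f_{j,l})_{i<j,\,l}$ is admissible at $t_j$, so
$\sum_{i<j}c_{j,i}^q\le\theta$. Along a subsequence of the $j$'s, the
limit $c_i=\lim_jc_{j,i}$ exists for every $i$, and
$\sum c_i^q\le\theta$. Given $\delta>0$, we can therefore pick
$j_1<j_2<\cdots$ from this subsequence so that $c_{j_k}<2^{-k}\delta$,
and $c_{j_m,j_k}<2^{-k}\delta$ for $k<m$. Discard the other indices and
relabel. Then $\sum_{i<j}c_{j,i}<\delta$ for every $j$.

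The set $V=\bigcup_jV_j$ is clopen by 2. By 3,
\[ g_{j,l}:=1_{\Omega\setminus V}f_{j,l}
   =f_{j,l}-\sum_{i<j}1_{V_i}f_{j,l}. \]
If $\delta$ is small enough in terms of $\theta$, $\eta$ and $q$, then 1
and Minkowski's inequality give
\begin{equation}\label{full}
\sum_l\|(Tg_{j,l})(t)\|^q>\theta-2\eta
\end{equation}
at $t=t_j$. By continuity, (\ref{full}) holds on an open neighborhood
$W_j\subseteq V_j$ of $t_j$. The set $Y=\bigcup_j(Z\cap W_j)$ is large,
since $t_j\in Y^{(\beta_j)}$.

Let $t\in Z\cap W_j$. If $\|f\|\le1$ and $f$ has compact support in
$V\setminus\{t\}$, then $f$ and the functions $g_{j,l}$ together form a
family admissible at $t$. As $v(t)\le\theta$, it follows from
(\ref{full}) that $\|(Tf)(t)\|^q\le2\eta$. By density,
$\|(Tf)(t)\|\le(\ep/2)\|f\|$ whenever $f$ vanishes at $t$ and off $V$.
For an arbitrary $f$ vanishing off $V$, apply this to
$f-1_{V_j}\otimes f(t)$. We obtain (\ref{loc}) for the field given by
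$a(t)x=T(1_{V_j}\otimes x)(t)$, $t\in V_j$.
\end{pf}

Say that $E$ has the {\em splitting property}\/ if there is a constant
$C$ for which the following holds, whatever $\alpha$ may be. For every
field $a$ on a large set $Y$, and every $\beta<\omega^\alpha$, there is a
compact set $L\subseteq Y$ with $L^{(\beta)}\ne\emptyset$ such that $a$
or $I-a$ is $C$-split on $L$. This is an isomorphic invariant. Taking $a$
to be constant shows that it implies the UPFP. The one-dimensional space
has the splitting property by Lemma \ref{compact}, since $\re a\ge1/2$ or
$\re(1-a)\ge1/2$ on a large set.

\begin{thm}\label{criterion}
Let $E$ be a separable Banach space of finite cotype with the splitting
property. Then $C(K,E)$ has the UPFP, and is primary, for every infinite
compact metric space $K$.
\end{thm}

\begin{pf}
Theorem \ref{unc} covers uncountable $K$, so it suffices to consider an
operator $T$ on $C_0(\Omega,E)$. Let $C$ be the splitting constant, and
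apply Lemma \ref{reduce} with $\ep=1/(2C)$. Using the splitting property
on tails of $Y$, choose compact sets $L_j\subseteq Y$ such that $L_j$
lies beyond $\xi_j$ and $L_{j-1}$, $L_j^{(\beta_j)}\ne\emptyset$, and $a$
or $I-a$ is $C$-split on $L_j$. After passing to a subsequence, and
replacing $T$ by $I-T$ if necessary, $a$ is $C$-split on every $L_j$. The
set $L=\bigcup L_j$ is closed in $\Omega$ and is the topological sum of
the $L_j$. So $a$ is $C$-split on $L$, and $C_0(L,E)$ $2C$-factors
through $T$ by Lemma \ref{transfer}.

It remains to see that $\Omega$ is homeomorphic to a clopen subset of
$L$. Partition $\Omega$ into compact open sets $Q_n$, each having exactly
one point of maximal rank, say $\gamma_n$. Then $\gamma_n<\omega^\alpha$,
so there are distinct $j_n$ with $\beta_{j_n}\ge\gamma_n$. The set
$L_{j_n}$ has a clopen subset whose $\gamma_n$-th derived set is a single
point. By the Mazurkiewicz--Sierpi\'nski classification of countable
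compact spaces, this subset is homeomorphic to $Q_n$.
\end{pf}

\section{The spaces $C(K,\ell^p)$ and $C(K,L^p)$, $p<\infty$}

We now verify the splitting property for $\ell^p$ and $L^p$. When there
is an unconditional basis, we use the block basis method of \cite{AEO},
with blocks which are locally constant functions of $t$.

Let $(e_i)$ be a normalized unconditional basis of $E$, with biorthogonal
functionals $(e_i^*)$. Let $u$ be such that every diagonal operator with
entries $d_i$ has norm at most $u\sup|d_i|$. By a {\em pair}\/ we mean
$(x,x^*)\in E\times E^*$, where $x$ and $x^*$ are non-zero finite
combinations of the $e_i$ and the $e_i^*$ respectively. Its support is
the union of the supports of $x$ and $x^*$.

\begin{lem}\label{select}
Let $a$ be a field on a compact set $L\subseteq\Omega$. Let $\cP_i$,
$i\in\N$, be sets of pairs with the following properties.\\
{\em (a)} Whenever $(x_i,x_i^*)\in\cP_i$, $i\in\N$, have successive
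supports, the formulas $Ae_i=x_i$ and $Bx=\sum x_i^*(x)e_i$ define
operators on $E$ of norm at most $C_0$.\\
{\em (b)} For all $t\in L$ and $i\in\N$, there are pairs
$(x,x^*)\in\cP_i$ with $\re x^*(a(t)x)>1/4$, supported arbitrarily far
out, with $x$ in any given weak neighborhood of $0$ and $x^*$ in any
given weak* neighborhood of $0$.\\
Then $a$ is $8uC_0^2$-split on $L$.
\end{lem}

\begin{pf}
Fix $\delta_i>0$ with $\sum i\delta_i\le1/(8u^2)$. We choose locally
constant maps $t\mapsto(x_i(t),x_i^*(t))\in\cP_i$ such that, for each
$t$, the supports are successive and the numbers
$m_{ki}(t)=x_k^*(t)(a(t)x_i(t))$ satisfy
\[ \re m_{ii}(t)>1/4,\qquad
   |m_{ki}(t)|+|m_{ik}(t)|<\delta_i\quad(k<i). \]
Suppose that the first $i-1$ maps have been chosen. For each $t$, (b)
supplies an $i$-th pair which meets the requirements at $t$. The same
pair works near $t$, because the earlier maps are locally constant and
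$a$ is strongly continuous. Refining the resulting cover of $L$ by a
finite clopen partition, we obtain the $i$-th map.

Define $A(t)$ and $B(t)$ as in (a). For each $n$, both $A(t)e_n$ and
$B(t)e_n=\sum_{i\le n}x_i^*(t)(e_n)e_i$ are locally constant. Hence $A$
and $B$ are fields. The matrix of $BaA$ is $(m_{ki})$. Its diagonal part
$D$ is invertible, $D^{-1}$ is a field of norm at most $4u$, and
\[ \|BaA-D\|\le u\sum_ii\delta_i\le1/(8u). \]
Therefore $\|D^{-1}BaA-I\|\le1/2$.
\end{pf}

Fix a free ultrafilter $\cU$ on $\N$.

\begin{lem}\label{seq}
Every space with a subsymmetric basis has the splitting property.
\end{lem}

\begin{pf}
After renorming, the basis is normalized, $1$-unconditional, and
isometrically equivalent to its subsequences. Let $a$ be a field on a
large set $Y$, and let $\lambda(t)=\lim_{n,\cU}e_n^*(a(t)e_n)$. Passing
to a large subset, and replacing $a$ by $I-a$ if necessary, we may assume
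that $\re\lambda\ge1/2$ on $Y$. Given $\beta<\omega^\alpha$, take a
compact $L\subseteq Y$ with $L^{(\beta)}\ne\emptyset$. For every $i$, let
$\cP_i=\{(e_n-e_m,e_n^*):m<n\}$. Condition (a) of Lemma \ref{select}
holds with $C_0=2$. In the iterated limit $\lim_{m,\cU}\lim_{n,\cU}$, we
have $e_n-e_m\to0$ weakly, $e_n^*\to0$ weak*, and
$e_n^*(a(t)(e_n-e_m))\to\lambda(t)$. This gives (b).
\end{pf}

For $L^p$, the number $\lambda(t)$ is replaced by a function $\sigma_t$,
which need not depend continuously on $t$. The next two lemmas produce a
single $\sigma$-algebra which is almost independent of $\sigma_t$ for all
$t$ in a set of prescribed rank.

\begin{lem}\label{thin}
Let $Y\subseteq\Omega$, and let $\varphi_k:Y\to[0,\infty)$ be arbitrary
functions with $\sum_k\varphi_k\le M<\infty$. Let $t_0\in Y^{(\beta)}$,
$k_0\in\N$, and $\ep_j>0$ for $j\ge1$. Then there are
$k_0<k_1<k_2<\cdots$ and $F\subseteq Y$ such that $t_0\in F^{(\beta)}$
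and $\varphi_{k_j}\le\ep_j$ on $F$ for all $j\ge1$.
\end{lem}

\begin{pf}
Fix $Z\subseteq Y$ and $\delta>0$, and let
$Z_k=\{s\in Z:\varphi_k(s)\le\delta\}$. We claim that for every countable
ordinal $\rho$, there is an integer $N(\rho)$ such that each
$t\in Z^{(\rho)}$ belongs to $Z_k^{(\rho)}$ for all but at most $N(\rho)$
values of $k$.

For $\rho=0$, any $N(0)\ge M/\delta$ will do. By the Cantor normal form,
it suffices to pass from $\rho$ to $\rho+\omega^\gamma$, where
$\gamma\ge0$. Let $t\in Z^{(\rho+\omega^\gamma)}$. Suppose that $H$ is a
set of $N(\rho)+1$ integers $k$, for each of which
$t\in Z_k\setminus Z_k^{(\rho+\omega^\gamma)}$. There are an open
neighborhood $O$ of $t$ and ordinals $\rho_k<\omega^\gamma$ such that
\[ \big(Z_k^{(\rho)}\cap O\setminus\{t\}\big)^{(\rho_k)}=\emptyset
   \qquad(k\in H). \]
Indeed, if $t\in Z_k^{(\rho)}$, we take for $\rho_k$ its rank in that
set. Otherwise we take $\rho_k=0$, using that $Z_k^{(\rho)}$ is closed in
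$Z_k$. By the choice of $N(\rho)$, we have
$Z^{(\rho)}=\bigcup_{k\in H}Z_k^{(\rho)}$. So by Lemma \ref{union}, the
rank of $t$ in $Z^{(\rho)}$ is at most
$\bigoplus_{k\in H}\rho_k<\omega^\gamma$, a contradiction. Thus we may
take $N(\rho+\omega^\gamma)=N(\rho)+N(0)$, and the claim follows.

We now construct $k_j$, sets $Y=Y_0\supseteq Y_1\supseteq\cdots$, and
finite sets $\{t_0\}=F_0\subseteq F_1\subseteq\cdots$ with
$F_j\subseteq Y_j$. At step $j$, use the claim to choose $k_j>k_{j-1}$
such that
\[ Y_j=\{s\in Y_{j-1}:\varphi_{k_j}(s)\le\ep_j\} \]
contains $F_{j-1}$, and each point of $F_{j-1}$ has the same rank in
$Y_j$ as in $Y_{j-1}$. Thus the rank of a point $t$ does not change once
it has been selected; call it $\rho(t)$. To form $F_j$, add to $F_{j-1}$,
for each $t\in F_{j-1}$ with $\rho(t)>0$, a point $s\ne t$ within
distance $1/j$ of $t$ whose rank in $Y_j$ is at least $\rho(t)[j]$.

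The set $F=\bigcup F_j$ is contained in every $Y_j$. If $t\in F$ and
$\gamma<\rho(t)$, then $t$ is an accumulation point of
$\{s\in F:\rho(s)\ge\gamma\}$. By induction on $\gamma$, the latter set
is contained in $F^{(\gamma)}$. In particular, $t_0\in F^{(\beta)}$.
\end{pf}

We realize $L^p$ on $\Delta$ with the usual product probability. The
measure of a set $G$ is written $|G|$, and $\la f,g\ra=\int fg$. Let
$r_k$ be the coordinate functions, and let $\cD_n$, $n\ge0$, be the
partition of $\Delta$ generated by $r_1,\ldots,r_n$. A sequence
$k_1<k_2<\cdots$ determines a measure preserving map
$\pi=(r_{k_1},r_{k_2},\ldots):\Delta\to\Delta$. The conditional
expectation with respect to $\pi$ is denoted by $\mathbb{E}_\pi$.

\begin{lem}\label{average}
Let $(\sigma_t)_{t\in Y}$ and $(\tau_t)_{t\in Y}$ be bounded families in
$L^2$. Let $t_0\in Y^{(\beta)}$, $k_0\in\N$ and $\ep>0$. Then there are a
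map $\pi$ as above with $k_1>k_0$, and a compact set $L\subseteq Y$ with
$t_0\in L^{(\beta)}$, such that
\[ \Big\|\mathbb{E}_\pi\sigma_t-\int\sigma_t\Big\|_\infty\le\ep
   \quad\mbox{and}\quad
   \Big\|\mathbb{E}_\pi\tau_t-\int\tau_t\Big\|_\infty\le\ep
   \qquad(t\in L). \]
\end{lem}

\begin{pf}
For a finite set $H\subseteq\N$, let $w_H=\prod_{k\in H}r_k$. By
Parseval's identity, Lemma \ref{thin} applies to
\[ \varphi_k(t)=\sum_{\max H=k}
   \big(|\la\sigma_t,w_H\ra|^2+|\la\tau_t,w_H\ra|^2\big) \]
and $\ep_j=8^{-j}\ep^2$. Take $L\subseteq F$ by Lemma \ref{compact}. The
Walsh series of $\mathbb{E}_\pi\sigma_t-\int\sigma_t$ consists of the
terms $\la\sigma_t,w_H\ra w_H$ with
$\emptyset\ne H\subseteq\{k_1,k_2,\ldots\}$. Fewer than $2^j$ of them
have $\max H=k_j$. So for $t\in L$, the absolute values of the
coefficients sum to at most $\sum_j2^{j/2}\ep_j^{1/2}=\ep$. The same
applies to $\tau_t$.
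\end{pf}

\begin{lem}\label{Lp}
For $1<p<\infty$, $L^p$ has the splitting property.
\end{lem}

\begin{pf}
We work in the isomorphic space $L^p_0$ of functions of mean zero. Let
$p'$ be the conjugate exponent. For $J\in\cD_n$, let $h_J=r_{n+1}1_J$.
List $\bigcup_n\cD_n$ level by level as $(I_i)$. The functions
$e_i=|I_i|^{-1/p}h_{I_i}$ form an unconditional basis of $L^p_0$. By
Paley's inequality, the norm of $f=\sum c_Jh_J$ is equivalent to that of
its square function $Sf=(\sum|c_J|^21_J)^{1/2}$, with constants depending
only on $p$.

Let $a$ be a field on a large set $Y$, and let $\beta<\omega^\alpha$. The
functions
\[ d_{n,t}=\sum_{J\in\cD_n}|J|^{-1}\la a(t)h_J,h_J\ra1_J \]
are bounded by $\|a\|$. Let $\sigma_t$ be their weak* limit in $L^\infty$
along $\cU$. Replacing $a$ by $I-a$ replaces $\sigma_t$ by $1-\sigma_t$.
So, passing to a large subset, we may assume that
$\re\int\sigma_t\ge1/2$ on $Y$. Apply Lemma \ref{average} with $\ep=1/8$
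and $\tau_t=0$, and put $G_i=\pi^{-1}(I_i)$. We obtain a compact set
$L\subseteq Y$ with $L^{(\beta)}\ne\emptyset$ and
\begin{equation}\label{mean}
\re\int_{G_i}\sigma_t\ge\tfrac38|I_i|\qquad(t\in L,\ i\in\N).
\end{equation}
Let $\cP_i$ consist of the pairs $(|I_i|^{-1/p}b,\,|I_i|^{-1/p'}b)$,
where
\[ b=\sum_{J\in\cD_n,\ J\subseteq G_i}\pm h_J, \]
the signs are arbitrary, and $n$ is so large that $G_i$ is a union of
members of $\cD_n$. We check the hypotheses of Lemma \ref{select}.

Let $b_i$ be the functions which define a sequence of pairs as in (a).
Then $Ah_{I_i}=b_i$. No Haar function occurs in two of the $b_i$, so
$S(Af)=(Sf)\circ\pi$. Hence $A$ is bounded on $L^p_0$ and on $L^{p'}_0$
by a constant depending only on $p$. The operator
$Bf=\sum|I_i|^{-1}\la f,b_i\ra h_{I_i}$ satisfies
$\la Bf,g\ra=\la f,Ag\ra$. So (a) follows by duality.

For (b), we average over the signs, as in \cite{An}. For fixed $n$, the
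mean value of $\la a(t)b,b\ra$ is $\int_{G_i}d_{n,t}$. By (\ref{mean}),
there are arbitrarily large $n$ for which some choice of signs gives
$\re\la a(t)b,b\ra>|I_i|/4$. Also, $|b|\le1$, and $b$ has mean zero on
each member of $\cD_n$. Hence $\la b,g\ra\to0$ as $n\to\infty$ for every
$g\in L^1$, uniformly in the signs. This proves (b).
\end{pf}

In $L^1$ there is no unconditional basis. Instead, we represent operators
by measures and separate off the diagonal part, following Kalton
\cite{K}. We then use semicontinuity as in Lemma \ref{reduce}.

\begin{lem}\label{L1}
$L^1$ has the splitting property.
\end{lem}

\begin{pf}
Let $a$ be a field on a large set $Y$, let $\beta<\omega^\alpha$, and let
$M=\|a\|+1$. For $G\in\cD_n$, we have
$\sum_{J\in\cD_n}|\la a(t)1_G,1_J\ra|\le M|G|$. Therefore there is a
measure $\mu_t$ on $\Delta^2$ such that
\[ \int f(x)g(y)\,d\mu_t(x,y)=\la a(t)f,g\ra\qquad(f,g\in C(\Delta)), \]
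and the first marginal of $|\mu_t|$ has a density bounded by $M$. The map
$t\mapsto\mu_t$ is weak* continuous. So $t\mapsto|\mu_t|(O)$ is lower
semicontinuous for every open set $O\subseteq\Delta^2$.

Let $D$ be the diagonal of $\Delta^2$. Choose $\delta=2^{-m}$ with
$13M\delta\le1/4$, and put $\eta=M\delta^2$. Passing to a large subset,
we may assume that any two values of $v(t)=|\mu_t|(\Delta^2\setminus D)$
on $Y$ differ by less than $\eta$. Fix $t_0\in Y^{(\beta)}$, and take
$n\ge m$ such that
\[ |\mu_{t_0}|\Big(\bigcup_{J\in\cD_n}J^2\setminus D\Big)\le\eta. \]
Let $G$ be a union of $\delta2^n$ members of $\cD_n$, chosen uniformly at
random. Two distinct members both lie in $G$ with probability at most
$\delta^2$. Hence the expected value of $|\mu_{t_0}|(G^2\setminus D)$ is
at most $M\delta^2+\eta=2\eta$. Fix $G$ for which this quantity is at
most $2\eta$.

The set $O=\Delta^2\setminus(G^2\cup D)$ is open. Thus
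$|\mu_t|(O)>|\mu_{t_0}|(O)-\eta$ for all $t$ in a relatively open
neighborhood $Z$ of $t_0$ in $Y$. For $t\in Z$,
\[ |\mu_t|(G^2\setminus D)=v(t)-|\mu_t|(O)
   \le v(t_0)-|\mu_{t_0}|(O)+2\eta\le4\eta. \]
Let $\sigma_t$ be the density of the first marginal of $\mu_t$ restricted
to $G^2\cap D$, and let $\tau_t$ be that of $|\mu_t|$ restricted to
$G^2\setminus D$. Both are bounded by $M$, we have $\int\tau_t\le4\eta$
for $t\in Z$, and
\begin{equation}\label{kernel}
\Big|\la a(t)(1_Gf),1_Gg\ra-\int\sigma_tfg\Big|
\le\|g\|_\infty\int\tau_t|f|\qquad(f,g\in C(\Delta)).
\end{equation}
Apply Lemma \ref{average} on $Z$, with $\ep=\eta$ and $k_0=n$, to obtain
$\pi$ and $L$. Define operators $A$ and $B$ on $L^1$ by
\[ Af=\delta^{-1}1_G\cdot(f\circ\pi),\qquad
   (Bf)\circ\pi=\mathbb{E}_\pi(1_Gf). \]
Since $G$ is independent of $\pi$ and $|G|=\delta$, we have
$\|A\|,\|B\|\le1$ and $BA=I$.

Let $t\in L$, and put $\lambda(t)=\delta^{-1}\int\sigma_t$. Then
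$\mathbb{E}_\pi\tau_t\le5\eta$ and
$|\mathbb{E}_\pi\sigma_t-\delta\lambda(t)|\le\eta$. Substituting
$f\circ\pi$ and $g\circ\pi$ in (\ref{kernel}) and dividing by $\delta$,
we get
\[ |\la Ba(t)Af,g\ra-\lambda(t)\la f,g\ra|
   \le6\eta\delta^{-1}\|f\|_1\|g\|_\infty. \]
That is, $\|Ba(t)A-\lambda(t)I\|\le6M\delta$. In particular, $\lambda(t)$
is within $6M\delta$ of the continuous function
$\kappa(t)=\la Ba(t)A1,1\ra$. Put $c=\kappa(t_0)$, and replace $L$ by a
relatively clopen neighborhood of $t_0$ on which
$|\kappa-c|\le M\delta$. Then $t_0\in L^{(\beta)}$ still holds, and
\[ \|Ba(t)A-cI\|=\|B(I-a(t))A-(1-c)I\|\le13M\delta\le1/4
   \qquad(t\in L). \]
One of $|c|$ and $|1-c|$ is at least $1/2$. Hence $a$ or $I-a$ is
$4$-split on $L$.
\end{pf}

\begin{thm}\label{finitep}
Let $E$ be $L^p$, $1\le p<\infty$, or a space of finite cotype with a
subsymmetric basis, such as $\ell^p$, $1\le p<\infty$. Then $C(K,E)$ has
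the UPFP, and is primary, for every infinite compact metric space $K$.
\end{thm}

\begin{pf}
The spaces $\ell^p$ and $L^p$ have cotype $\max\{2,p\}$. Combine Theorem
\ref{criterion} with Lemmas \ref{seq}, \ref{Lp} and \ref{L1}.
\end{pf}

\section{The space $C(K,\ell^\infty)$}

Neither of our reductions to fields applies to $\ell^\infty$. We
therefore exchange the two variables, and regard $C(K,\ell^\infty)$ as
$C(\beta\N,C(K))$. The argument is related to the work of Drewnowski and
Roberts \cite{DR} and Drewnowski \cite{D} on $\beta\N\setminus\N$. It
uses Rosenthal's lemma \cite{R1}: if $(\nu_m)$ is a bounded sequence of
positive finitely additive measures on the subsets of $\N$, and $\ep>0$,
then every infinite set of integers has an infinite subset $N$ such that
$\nu_m(N\setminus\{m\})<\ep$ for all $m\in N$.

\begin{lem}\label{ros}
Let $(S_k)$ be a sequence of operators on $\ell^\infty$. There are an
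infinite set $N\subseteq\N$ and scalars $\lambda_k$ such that
\[ \lim_{m\in N}\big((S_kg)(m)-\lambda_kg(m)\big) \]
exists for every $k$ and every $g\in\ell^\infty$ which vanishes off $N$.
\end{lem}

\begin{pf}
Let $\mu^k_m$ be the finitely additive measure which represents
$g\mapsto(S_kg)(m)$. Choose an infinite set $N_0$ along which the limits
$\lambda_k=\lim_m\mu^k_m(\{m\})$ and $\psi_k(n)=\lim_m\mu^k_m(\{n\})$
exist for all $k$ and $n$. Then $\psi_k\in\ell^1$. Put
$\nu^k_m=\mu^k_m-\psi_k-\lambda_k\delta_m$. Along $N_0$, we have
$\nu^k_m(\{m\})\to0$, and $\nu^k_m(\{n\})\to0$ for each $n$.

By Rosenthal's lemma, there are infinite sets
$N_0\supseteq N_1\supseteq\cdots$ such that
$\sum_{k\le j}|\nu^k_m|(N_j\setminus\{m\})<1/j$ for $m\in N_j$, $j\ge1$.
Let $N=\{m_1<m_2<\cdots\}$, where $m_j\in N_j$. If $j\ge k$, $m\in N$ and
$m\ge m_j$, then
\[ |\nu^k_m|(N)\le\sum_{i<j}|\nu^k_m(\{m_i\})|+|\nu^k_m(\{m\})|+1/j. \]
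Hence $|\nu^k_m|(N)\to0$ along $N$, and the required limit is
$\sum_n\psi_k(n)g(n)$.
\end{pf}

\begin{thm}\label{beta}
If a separable Banach space $E$ has the UPFP, then so does
$C(\beta\N,E)$.
\end{thm}

\begin{pf}
We identify $C(\beta\N,E)$ with the space of relatively compact sequences
in $E$. Let $T$ be an operator on it. Choose a dense sequence $(x_i)$ in
$E$ and a sequence $(x_l^*)$ in $E^*$ which separates points. Apply Lemma
\ref{ros} to the operators $g\mapsto x_l^*\circ T(g\otimes x_i)$ to
obtain $N$ and scalars $\lambda_{il}$. Partition $N$ into infinite sets
$H_0,H_1,\ldots$, and pick points $z_n\in\beta\N\setminus\N$ in the
closures of the sets $H_n$. Define operators $A,B$ on $C(\beta\N,E)$ by
\[ (Af)(m)=\begin{cases}f(n)&\mbox{if $m\in H_n$, $n\ge1$,}\\
                        0&\mbox{otherwise,}\end{cases}
   \qquad (Bf)(n)=f(z_n)-f(z_0). \]
Then $\|A\|\le1$, $\|B\|\le2$ and $BA=I$. The limit in Lemma \ref{ros}
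cancels when we subtract the value at $z_0$ from the value at $z_n$. So
\[ x_l^*\big(BTA(g\otimes x_i)(n)\big)=\lambda_{il}\,g(n)
   \qquad(g\in\ell^\infty,\ n\ge1). \]
Define an operator on $E$ by $T_0x=BTA(1\otimes x)(1)$. Then
$x_l^*(T_0x_i)=\lambda_{il}$, and hence
$BTA(g\otimes x_i)=g\otimes T_0x_i$. By density, $BTAf=T_0\circ f$ for
all $f$. It follows that $B(I-T)Af=(I-T_0)\circ f$. If $E$ $C$-factors
through $T_0$, then $C(\beta\N,E)$ $2C$-factors through $T$, and
similarly for $I-T_0$ and $I-T$.
\end{pf}

\begin{cor}
Let $K$ be a compact metric space, and let $1\le p\le\infty$. Then
$C(K,\ell^p)$ and $C(K,L^p)$ have the UPFP and are primary.
\end{cor}

\begin{pf}
Suppose first that $K$ is infinite. For $p<\infty$, the result is
contained in Theorem \ref{finitep}. By Theorem \ref{criterion} with $E$
one-dimensional, $C(K)$ has the UPFP. So by Theorem \ref{beta},
$C(K,\ell^\infty)=C(\beta\N,C(K))$ has the UPFP, and hence is primary.
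The same holds for $C(K,L^\infty)$, since $L^\infty$ is isomorphic to
$\ell^\infty$.

If $K$ is finite, the spaces are isomorphic to $\ell^p$ and $L^p$, which
are known to be primary. Their UPFP is also known, and follows from the
splitting property for $p<\infty$ and from Theorem \ref{beta} for
$p=\infty$.
\end{pf}

For uncountable $K$, the UPFP of $E$ was enough to split a field on a
Cantor set. For countable $K$, we used the particular structure of
$\ell^p$ and $L^p$. We do not know whether this can be avoided.

\medskip
\noindent{\em Question}: Let $E$ be a separable space of finite cotype
with the UPFP. Must $C([0,\omega^\omega],E)$ be primary?

\end{document}
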